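\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\val}{\operatorname{val}}

\title{\bf Whittaker Models of Tropical Reductive Monoids\\ and\\ the Elementary Langlands Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gerasimov and Lebedev expressed the equivariant volume of the flag manifold of $GL_{\ell+1}$ as a Whittaker matrix element of a tropical monoid, and expected this to be part of an elementary local Langlands correspondence. In this note we treat the tropical monoid of an arbitrary reductive group. We realize the volume of the dual flag manifold as a matrix element that is equivariant on the whole monoid, and find the smallest representation in which this is possible. For a regular spectral parameter one can use $|W|$ principal series, and no fewer. We then classify all irreducible admissible representations, over the real and the integral tropical semifields, by data attached to Levi subgroups of the dual group. Each of them has at most one Whittaker functional up to a scalar. In the real case we decide when the functional exists and prove a Casselman--Shalika formula.
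\end{abstract}

\section{Introduction}

The elementary Whittaker function of a reductive group $G$ is
\begin{equation}\label{psi}
\Psi_\la(h)=\Theta(h)\sum_{w\in W}C(w\la)\,e^{\<w\la,h\>},\qquad
C(\la)=\prod_{\al>0}\<\la,\al^\vee\>^{-1},
\end{equation}
where $\Theta$ is the characteristic function of the closed dominant chamber. The sum is entire in $\la$, and it is the equivariant symplectic volume of the flag manifold of the dual group $G^\vee$. The main theorem of Gerasimov and Lebedev \cite[Theorem 7.1]{GL} concerns $G=GL_{\ell+1}$ and has two parts. The first represents $\Psi_\la$ as a pairing of two Whittaker vectors in a principal series of a monoid over the tropical semifield. The second lifts $\Psi_\la$ to an equivariant function on a submonoid, on which the lower triangular parameters are positive. The authors expect these facts to belong to a correspondence describing all admissible representations in terms of the dual group.

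The first part extends to every $G$ by known means. The monoid was defined for all reductive groups by Lusztig \cite{L94,L19}; see \cite{BH} for general semifields. The domain of integration is his parametrization of the canonical basis of a $G^\vee$-module \cite{L90,BZ}, also studied in \cite{BK,L22}. Its real version gives the Duistermaat--Heckman measure \cite{BBO}, and the corresponding integrals for classical Whittaker functions are in \cite{R,Ch,La}. We record this extension in Proposition \ref{volume} and regard it as a reformulation of those works. They do not address equivariance of the matrix element or the irreducible complex representations of the monoid, and we know of no earlier results on these questions.

Our first result replaces the second part of the theorem of \cite{GL} by an identity of matrix elements on the whole monoid (Theorem \ref{whole}). This requires a change of representation, because the pairing in a single principal series is not equivariant, even on the submonoid of \cite{GL}. We construct a Whittaker functional of a different kind, the constant term of a germ. For regular $\la$ the function $\Psi_\la$ is the sum of the resulting matrix elements over the orbit $W\la$. For every $\la$ there is a smallest representation carrying $\Psi_\la$, and its spherical vectors form the equivariant cohomology of the dual flag manifold.

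Our second result passes from the principal series to all irreducible admissible representations (Theorem \ref{LLC}). Over the real tropical semifield they correspond bijectively to triples consisting of a standard Levi subgroup $L^\vee\subset G^\vee$, a coadjoint orbit of the compact form of $[L^\vee,L^\vee]$, and a character of the central torus of the matching Levi submonoid. Over the integral semifield highest weights replace the orbits, and admissibility is automatic. Each representation is constructed from an explicit degenerate Whittaker function. Theorem \ref{models} gives uniqueness of Whittaker functionals and, in the real case, a criterion of existence and an analog of the formula of \cite{CS}.

We do not construct a tropical Weil--Deligne group, so the correspondence is stated directly in terms of $G^\vee$. Its parameters are not taken modulo $W$. In this respect it resembles the classification of representations of $p$-adic groups in characteristic $p$ \cite{AHHV}, although that theory is not used. The proofs borrow three classical ideas: elements of minimal rank in the theory of Munn and Ponizovskii \cite{St}, Rutishauser's interchange of Gauss factors \cite{Ru}, and Jacquet's proof of admissibility \cite{BeZ}.

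The note is organized in the following way. Section 2 recalls the monoid and collects its basic properties. Section 3 treats the pairing of Whittaker vectors, and Section 4 the matrix element on the whole monoid. In Section 5 we classify the irreducible representations. Their Whittaker models are described in Section 6.

\section{Reductive monoids over the tropical semifield}

Let $G$ be a split connected reductive group with a pinning. Denote by $X$ and $Y$ its character and cocharacter lattices, by $\al_i$, $i\in I$, the simple roots, and by $w_0\in W$ the longest element, of length $N$. Let $\Gamma$ be $\R$ or $\Z$ with the tropical operations $\min$ and $+$, and put $T=Y\otimes\Gamma$. For $h\in T$ write $\al(h)=(\al_i(h))\in\Gamma^I$. Vectors in $\Gamma^I$ are compared coordinatewise, and $h$ is dominant if $\al(h)\ge0$. For a number $a$ we put $\Theta(a)=1$ if $0\le a\le+\infty$ and $\Theta(a)=0$ otherwise.

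Let $F$ be the fraction field of the ring of finite real sums $\sum_{\gamma\in\Gamma}a_\gamma\varpi^\gamma$. It has a valuation $\val$, and is ordered by the sign of the lowest coefficient. Each element of the totally nonnegative monoid in $G(F)$ is uniquely a product $ytx$. Here $t$ is in the torus, $x=x_{i_1}(a_1)\cdots x_{i_n}(a_n)$ for a reduced word and $a_k>0$, and $y$ is a similar product of the $y_i$. Changes of the reduced word and multiplication are given by subtraction-free formulas in these coordinates. Keeping only the valuations of the coordinates therefore gives a quotient monoid $M=G(\Gamma)$ \cite[\S2]{L19}, \cite{BH}. We refer to preimages in $G(F)$ as lifts. For $GL_{\ell+1}$ this is the monoid described by the Gauss decomposition and the positive coordinates used in \cite{GL}.

Write $t^h$ for the image of $h(\varpi^{-1})$, and identify $T$ with this subgroup of $M$. The monoid is generated by $T$ and the \emph{letters} $x_i(a)$, $y_i(a)$, $a\in\Gamma$. Its defining relations are the group law of $T$, the tropical braid relations, and
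\begin{gather}
x_i(a)x_i(b)=x_i(\min(a,b)),\qquad y_i(a)y_i(b)=y_i(\min(a,b)),\label{r1}\\
x_i(a)t^h=t^hx_i(a+\al_i(h)),\qquad t^hy_i(a)=y_i(a+\al_i(h))t^h,\label{r2}\\
x_i(a)y_i(b)=y_i(b+\mu)\,t^{\mu\al_i^\vee}x_i(a+\mu),\qquad \mu=\max(0,-a-b),\label{r3}
\end{gather}
together with $x_i(a)y_j(b)=y_j(b)x_i(a)$ for $i\ne j$. Transposition is the anti-automorphism that fixes $T$ and exchanges $x_i(a)$ with $y_i(a)$.

Let $U^+$ and $U^-$ be generated by the letters $x_i(a)$ and $y_i(a)$ respectively. Each of their elements is a product of at most $N$ letters. Every $g\in M$ has a unique Gauss decomposition $g=yt^hx$ with $y\in U^-$, $x\in U^+$, and we put $H(g)=h$. Let $U^\pm_\circ\subset U^\pm$ be the cells of $w_0$. A reduced word for $w_0$ gives a chart $U^\pm_\circ\simeq\Gamma^N$, and changes of chart are continuous, piecewise linear and unimodular. The big cell
$M^\circ=U^-_\circ TU^+_\circ=U^+_\circ TU^-_\circ$
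is a two-sided ideal.

For $u\in U^\pm$ let $c_i(u)\le+\infty$ be the least parameter of a letter of index $i$ in a word for $u$. It is the valuation of an additive character of a lift, so it is independent of the word. Put
$$U^\pm_{\ge p}=\{u\in U^\pm: c(u)\ge p\},\qquad \psi(u)=\prod_i\Theta(c_i(u)).$$
The function $\psi$ is a character of $U^\pm$.

For $J\subset I$ let $M_J=U_J^-TU_J^+$ be the monoid of the standard Levi subgroup. The group $Z_J=\{h:\al_j(h)=0,\ j\in J\}$ is central in it. Let $g_J$ be obtained from the Gauss decomposition of $g$ by deleting the letters with indices outside $J$. It lifts to the Levi component of a lift of $g$. Hence
\begin{equation}\label{levi}
(bgb')_J=b_Jg_Jb'_J,\qquad b\in P_J^-:=U^-TU_J^+,\quad b'\in P_J^+:=U_J^-TU^+.
\end{equation}
Taking $J=\{i\}$ and using \eqref{r3} we get, for $x\in U^+$,
\begin{equation}\label{move}
x\,y_i(a)=y_i(a+\mu)\,t^{\mu\al_i^\vee}x',\qquad \mu=\max(0,-a-c_i(x)),\quad c_i(x')=c_i(x)+\mu,
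\end{equation}
and $x'=x$ if $\mu=0$. Let $Q_+$ be the cone spanned by the simple coroots. Iterating \eqref{move} gives
\begin{equation}\label{super}
H(gg')-H(g)-H(g')\in Q_+ .
\end{equation}
It also shows that $H(xy)=0$ if and only if $c(x)+c(y)\ge0$, and that in this case $xy=yx$.

\begin{lem}\label{absorb}
Let $p\in\Gamma^I$. The following statements and their transposes hold.

(i) For $u\in U^+_\circ$ the sets $uU^+_{\ge p}$ and $U^+_{\ge p}u$ are bounded. There is $R$ such that in any product $ux$ or $xu$, with $x$ a word in $U^+_{\ge p}$, the letters of $x$ with parameters at least $R$ may be deleted.

(ii) Put $x(p)=x_{i_1}(p_{i_1})\cdots x_{i_N}(p_{i_N})$ for a reduced word of $w_0$. Any word in $U^+_{\ge p}$ containing such a product as a subword equals $x(p)$. In particular $x(p)$ is independent of the reduced word and is a zero element of $U^+_{\ge p}$.
\end{lem}

\begin{proof}
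(i) In a chart ending with $i$, right multiplication by $x_i(a)$ replaces the last coordinate by its minimum with $a$. It takes bounded sets to bounded sets, uniformly in $a\ge p_i$, and at most $N$ letters are needed. Left multiplication is similar. Take $R$ above all coordinates, in all charts, of the points of the two sets.

(ii) Conjugation by the adjoint torus reduces us to $p=0$. The product has nonnegative coordinates. Lift it and reduce modulo the maximal ideal of the valuation ring. By the assumption on subwords, the reduction lies in the top cell of the real totally nonnegative monoid. If some coordinate were positive, the reduction would be a product of fewer than $N$ letters, which is impossible.
\end{proof}

Define $y(q)$ in the same way. For $p+q\ge0$ we obtain idempotents
$$e_{p,q}=x(p)y(q)=y(q)x(p),\qquad t^he_{p,q}t^{-h}=e_{p-\al(h),\,q+\al(h)} .$$
The element $e=e_{p,q}$ absorbs $U^+_{\ge p}$ and $U^-_{\ge q}$ on both sides, and $e_J$ is the analogous idempotent of $M_J$. Every $g\in M^\circ$ satisfies $ege=g$ when $p$ and $q$ are large. We write $e_0=e_{0,0}$. For dominant $h,h'$ relation \eqref{r2} gives
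\begin{equation}\label{hecke}
et^he=y(q)t^hx(p),\qquad (et^he)(et^{h'}e)=et^{h+h'}e .
\end{equation}

\begin{lem}\label{corner}
Let $e=e_{p,q}$ and $g=yt^hx$. If $ge=g$, then $x\in U^+_{\ge-q}x(p)$ and $c(y)\le q+\al(h)$. If $eg=g$, then $y\in y(q)U^-_{\ge-p}$ and $c(x)\le p+\al(h)$. If both hold and $\min(p_i,q_i)$ is arbitrary, then $\al(h)\ge-p-q$.
\end{lem}

\begin{proof}
If $ge=g$, then $x=x\,x(p)$ and $gy_i(q_i)=g$. The last equality forces $\mu=0$ in \eqref{move}, so $c_i(x)\ge-q_i$, and then $y\,y_i(q_i+\al_i(h))=y$. The second statement is the transpose. The third follows from $-p\le c(y)\le q+\al(h)$.
\end{proof}

\begin{de}
For dominant $z\in T$ put $J(z)=\{i:\al_i(z)=0\}$. We call $A=e_{p,q}t^ze_{p,q}$ a \emph{standard element} of type $J=J(z)$. Its \emph{level} is the pair $(p_j,q_j)_{j\in J}$.
\end{de}

Conjugation by $t^{kz}$ changes only the parameters outside $J$. Thus Lemma \ref{absorb}(i) gives, for large $k$,
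\begin{equation}\label{contract}
x\,t^{kz}g=t^{kz}x_J\,g\quad(g\in U^+_\circ M),\qquad
g\,t^{kz}y=g\,y_Jt^{kz}\quad(g\in MU^-_\circ),
\end{equation}
uniformly in $x\in U^+$ and $y\in U^-$ with parameters bounded below. Apply the first identity with $g=e$ to the $U^+$-factor of an element of $Me$, whose parameters are bounded below by Lemma \ref{corner}. With \eqref{levi} this yields $k_0$, depending only on $A$, such that
\begin{equation}\label{key}
(gA^kg')_J=(ge)_J\,t^{kz}\,(eg')_J\qquad\text{for all } g,g'\in M,\ k\ge k_0 .
\end{equation}

\section{Elementary Whittaker functions of reductive groups}

Representations are complex vector spaces with a linear action of $M$, and no continuity is required. A \emph{Whittaker vector} satisfies $xv=\psi(x)v$ for $x\in U^+$. A \emph{Whittaker functional} satisfies $\ell(yv)=\psi(y)\ell(v)$ for $y\in U^-$ and all $v$.

Put $B=U^+_\circ$, and let $\chi:T\to\C^*$ be a character. The principal series $V_\chi$ consists of the functions $f$ on $U^-TB$ with $f(yt^hb)=\chi(h)f(b)$, and $M$ acts by right translations $\pi$. Such a function is determined by its restriction to $B$.

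For $b\in B$ with coordinates $a_1,\dots,a_N$ in the chart $(i_1,\dots,i_N)$, put
$$\wt(b)=\sum_ka_k\beta_k,\qquad \beta_k=s_{i_1}\cdots s_{i_{k-1}}\al^\vee_{i_k},$$
and put $\varepsilon_j(b)=a_N$ when $i_N=j$. The next proof also shows that these are independent of the chart.

\begin{prop}
The function $\psi_R=\psi|_B$ is a Whittaker vector of $V_\chi$. The function
$$\psi_L(b)=\chi(\wt b)\prod_j\Theta(-\varepsilon_j(b))$$
in $V_{\chi^{-1}}$ satisfies $\pi(y)\psi_L=\psi(y)\psi_L$ for $y\in U^-$.
\end{prop}

\begin{proof}
The first statement holds because $\psi$ is a character. For the second, let $v_+$ and $v_-$ be the highest and lowest vectors of an irreducible module with highest weight $\omega$, and put $\Delta(g)=\<v_+^*,gv_-\>$. This function is invariant on both sides under the lower unipotent subgroup. On a lift of $b$ it is a constant times $\prod_k\tilde a_k^{\<\omega,\beta_k\>}$; see e.g.\ \cite[\S3]{La}. Hence $by_i(a)=yt^hb'$ implies $\wt b'=\wt b+h$.

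Now pass to the simply connected cover of the derived group. Take the fundamental weight $\omega$ for which the Chevalley generator $E_j$ does not kill $v_-$. The ratio $D_j(g)=\<v_+^*,gE_jv_-\>/\Delta(g)$ is left invariant under the lower Borel subgroup, and $D_j(g\,y_i(\tilde a))=D_j(g)+\delta_{ij}\tilde a$. If $i_N=j$, its value on a lift of $b$ is $\partial\log\Delta/\partial\tilde a_N=1/\tilde a_N$. Therefore $-\varepsilon_i(b')=\min(-\varepsilon_i(b),a)$, and $\varepsilon_j(b')=\varepsilon_j(b)$ for $j\ne i$.
\end{proof}

Pair $V_{\chi^{-1}}$ with $V_\chi$ by integrating the product over $B\simeq\Gamma^N$, with respect to the Lebesgue or the counting measure.

\begin{prop}\label{volume}
The matrix element $\<\psi_L,\pi(t^h)\psi_R\>$ vanishes unless $h$ is dominant. For $\Gamma=\Z$ and dominant $h$, it is the character of the irreducible $G^\vee$-module with highest weight $h$, evaluated at $\chi$. For $\Gamma=\R$ and $\chi=e^\la$, $\la\in X\otimes\C$, it equals $\Psi_\la(h)$.
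\end{prop}

\begin{proof}
Substitute $u=t^{-h}bt^h$. This adds $\al_{i_k}(h)$ to $a_k$, and $\sum_k\al_{i_k}(h)\beta_k=h-w_0h$. We obtain
$$\<\psi_L,\pi(t^h)\psi_R\>=\int_{P(h)}\chi(w_0h+\wt u)\,du,\qquad
P(h)=\{u\in B: c(u)\ge0,\ \varepsilon(u)\le\al(h)\}.$$
The set $P(h)$ is empty unless $h$ is dominant. It lies in $U^+_{\ge0}x(\al(h))$, so it is bounded.

For $\Gamma=\Z$, the points of $B\cap U^+_{\ge0}$ index the canonical basis of the dual algebra, and their coordinates are its Lusztig parameters. The points of $P(h)$ index the basis of the module with lowest weight $w_0h$, with weights $w_0h+\wt u$. See \cite{L90} and, for all types, \cite[Proposition 3.3 and \S5]{BZ}. This proves the second statement.

For $\Gamma=\R$ and rational dominant $h$ we have $P(nh)=nP(h)$. So the integral is the limit of $n^{-N}$ times the character with highest weight $nh$ at $e^{\la/n}$. By the Weyl formula the limit is \eqref{psi}. Both sides are continuous on the dominant cone.
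\end{proof}

For regular $h$, the localization formula \cite{DH} identifies \eqref{psi} with the equivariant volume of the coadjoint orbit through $h$ of the compact form of $G^\vee$. For $GL_{\ell+1}$ and imaginary $\la$ we recover the first part of \cite[Theorem 7.1]{GL}, up to sign conventions.

\section{Whittaker function as a matrix element on the whole monoid}

In this Section $\Gamma=\R$. Since the Gauss decomposition is unique, $\Psi_\la$ has exactly one equivariant extension to $M$, namely
\begin{equation}\label{ext}
\Psi_\la(yt^hx)=\psi(y)\,\Psi_\la(h)\,\psi(x).
\end{equation}
We ask in which representations it is a matrix element. Let $\mathcal C_\chi\subset V_\chi$ be the subrepresentation generated by $\psi_R$.

Suppose that $u\in U^-$ satisfies $u\,y_j(\al_j(h))=u$ for all $j$. By \eqref{move} the $U^+$-factor of $bu$ then lies in $U^+_{\ge-\al(h)}$, so
\begin{equation}\label{flat}
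(\pi(ut^h)\psi_R)(b)=\chi\bigl(H(bu)+h\bigr).
\end{equation}

\begin{prop}\label{mono}
Every Whittaker functional on $\mathcal C_\chi$ satisfies
$$\ell(\pi(yt^hx)\psi_R)=\ell(\psi_R)\,\psi(y)\,\Theta(h)\chi(h)\,\psi(x).$$
If $\chi$ is trivial on some line $\R\al_i^\vee$, then $\ell=0$.
\end{prop}

\begin{proof}
Put $f(h)=\ell(\pi(t^h)\psi_R)$. For $a>0$ the letter $y_i(a)$ fixes $\psi_R$: in \eqref{move} either $\mu=0$, or $c_i(x)$ and $c_i(x')$ are both negative. Thus $f(h)=\Theta(a+\al_i(h))f(h)$ for all $a>0$, and $f$ vanishes off the dominant cone. For dominant $h$, formula \eqref{flat} with $u=y(0)$ gives $f(h)=\chi(h)f(0)$.

Suppose that $\chi$ is trivial on $\R\al_i^\vee$. Take $u=y(0)y_i(-1)$, and take $h$ so dominant that \eqref{flat} applies. Since $H(bu)-H(by(0))\in\R\al_i^\vee$, we have $\pi(ut^h)\psi_R=\pi(y(0)t^h)\psi_R$. As $\psi(u)=0$, this gives $f(h)=0$.
\end{proof}

We now construct the functional, in the generality needed in Section 6. Fix $J\subset I$, a character $\chi$ of $Z_J$, and $p\ge0$ with $p_i=0$ for $i\notin J$. In a fixed chart of $B$ consider the curve
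$$b(s)=x(p)+(s,s^2,\dots,s^N).$$
Call an open polyhedron $\Omega\subset B$ \emph{adapted} if it contains $b(s)$ for all small $s>0$. The curve lies in no affine hyperplane. Hence every hyperplane misses some adapted polyhedron, and every piecewise linear map is affine on some adapted polyhedron. Let $\mathcal E$ be the space of functions $f$ on $U^-TB$ such that:
\begin{itemize}
\item[(a)] $f(yt^zg)=\psi(y_J)\chi(z)f(g)$ for $y\in U^-$ and $z\in Z_J$;
\item[(b)] for each $g$, the function $h\mapsto f(t^hg)$ is supported on finitely many cosets of $Z_J$;
\item[(c)] for each $m\in M$, the function $b\mapsto f(bm)$ agrees on some adapted polyhedron with a finite linear combination of characters of the group $\R^N$.
\end{itemize}
This space is stable under right translations. Distinct characters of $\R^N$ differ at arbitrarily small elements, so the usual argument shows that they are linearly independent on every open set. We may therefore define the \emph{constant term} $\ell_0(f)$ as the coefficient of the trivial character in (c) for $m=1$.

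\begin{lem}\label{germ}
Assume that $\chi$ is nontrivial on $\R\al_i^\vee$ for every $i\notin J$ with $\al_i^\vee\in Z_J$. Then $\ell_0$ is a Whittaker functional on $\mathcal E$.
\end{lem}

\begin{proof}
We compute the constant term of $f(by_i(a))$. We may assume that $c_i(b)>p_i$ on $\Omega$. If $a\ge0$, then $y_i(a)$ commutes with $b\in\Omega$, and $f(by_i(a))=f(b)$.

Let $a<0$. Write $by_i(a)=y_i(a+\mu)t^{\mu\al_i^\vee}b'$ as in \eqref{move}, so that $a+\mu=\max(a,-c_i(b))<0$. If $i\in J$, then $f(by_i(a))=0$ by (a).

Let $i\notin J$. Shrink $\Omega$ so that on it $c_i(b)<-a$, the maps $b\mapsto\mu$ and $b\mapsto b'$ are affine, and (c) holds for $m=y_i(a)$. We claim that there is a direction $d$ along which $b'$ is constant and $\mu$ has slope one. Fix $b_0\in\Omega$ and a small $\eta>0$. Let $b_1$ be the $U^+$-factor of $b_0\,y_i(-c_i(b_0)-\eta)$. By continuity $b_1\in\Omega$. We have $c_i(b_1)=c_i(b_0)+\eta$ by \eqref{move}, and $b_1'=b_0'$ by \eqref{r1}. So $d=(b_0-b_1)/\eta$ is as claimed.

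For $b\in\Omega$ and small real $u$ it follows that
$$f\bigl((b+ud)\,y_i(a)\bigr)=f\bigl(t^{(\mu+u)\al_i^\vee}b'\bigr).$$
If $\al_i^\vee\notin Z_J$, this vanishes for all but finitely many $u$, by (b). Being a combination of characters of $u$, it vanishes identically. If $\al_i^\vee\in Z_J$, it equals $\chi(u\al_i^\vee)f(by_i(a))$. Choose a small $u$ with $\chi(u\al_i^\vee)\ne1$ and compare the coefficients of the trivial character. In both cases the constant term is zero.
\end{proof}

Let $\mathcal H_\la$ be the algebra of polynomials on $X\otimes\C$ modulo the functions $P-P(\la)$, with $P$ invariant under $W$. It is the equivariant cohomology of the flag manifold of $G^\vee$, specialized at $\la$. Its dimension is $|W|$. The integral $\int u=\sum_wC(w\la)u(w\la)$, defined by continuity for singular $\la$, gives a nondegenerate form $\int uu'$ on $\mathcal H_\la$ (equivariant Poincar\'e duality; see \cite{KK}).

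\begin{te}\label{whole}
(i) The representation $\mathcal C_\chi$ has a nonzero Whittaker functional if and only if $\chi$ is nontrivial on every line $\R\al_i^\vee$. In that case there is exactly one such functional $\ell_\chi$ with $\ell_\chi(\psi_R)=1$.

(ii) If $\la$ is regular, then for all $g\in M$
$$\Psi_\la(g)=\sum_{w\in W}C(w\la)\;\ell_{e^{w\la}}\bigl(\pi_{e^{w\la}}(g)\,\psi_R\bigr).$$

(iii) For any $\la$, let $\mathcal W_\la$ be the span of the right translates of \eqref{ext}. It has a Whittaker vector and a Whittaker functional with matrix element $\Psi_\la$. It is a subquotient of every representation having $\Psi_\la$ as a matrix element. Moreover $e_0\mathcal W_\la\simeq\mathcal H_\la$, and for dominant $h$ the operator $e_0t^he_0$ acts as multiplication by $e^h$.

In particular, $\Psi_\la$ is not a matrix element of a sum of fewer than $|W|$ principal series.
\end{te}

\begin{proof}
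Take $J=\emptyset$ and $p=0$. The Gauss components of $bm$ are piecewise linear in $b$, so $\mathcal C_\chi\subset\mathcal E$. Also $\ell_0(\psi_R)=1$. Now (i) follows from Lemma \ref{germ} and Proposition \ref{mono}, and (ii) follows by comparing that Proposition with \eqref{psi}.

In (iii) the vector is $\Psi_\la$ and the functional is evaluation at $1$. If $\Psi_\la(g)=\ell(gv)$ in some representation, then $v'\mapsto\ell(\,\cdot\,v')$ maps the subrepresentation generated by $v$ onto $\mathcal W_\la$.

The space $e_0\mathcal W_\la$ is spanned by the functions $g\mapsto\Psi_\la(ge_0m)$. By Lemma \ref{corner}, $e_0m=e_0t^hx$ with $c(x)\le\al(h)$. So this function is zero, or else $h$ is dominant and it equals $\Psi_\la(ge_0t^h)$. Similarly $ge_0=yt^{h'}x(0)$ with $c(y)\le\al(h')$. Hence
$$\Psi_\la(ge_0t^h)=\psi(y)\,\Psi_\la(h'+h),$$
and $\psi(y)=1$ forces $h'$ to be dominant. Every dominant $h'$ arises in this way, from $g=t^{h'}$. Thus $e_0\mathcal W_\la$ is identified with the span of the functions $h'\mapsto\int e^he^{h'}$ on the dominant cone, for dominant $h$. By \eqref{hecke} the operators $e_0t^he_0$ act by translations. The elements $e^h$ span $\mathcal H_\la$ and the form is nondegenerate, so this span is $\mathcal H_\la$.

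Finally, a vector of $e_0V_\chi$ is determined by its value at $x(0)$, by Lemma \ref{corner}. So $\dim e_0V_\chi\le1$, which proves the last statement.
\end{proof}

\begin{rem}
The lift in the second part of \cite[Theorem 7.1]{GL} exists, by \eqref{ext}, but it is not the matrix element $\<\psi_L,\pi(g)\psi_R\>$. Let $I\ne\emptyset$ and $q\ge0$. By \eqref{flat}, the vector $e^{-\<\la,h\>}\pi(y(q)t^h)\psi_R$ is independent of $h$ when $\al(h)\ge q$. If some linear extension of the pairing were invariant under $y(q)$, then $\Psi_\la$ would be a multiple of $e^\la$ on this cone, which is false. In the rank one check following that theorem, the lower triangular and diagonal factors are applied in the opposite order.
\end{rem}

\begin{ex}
For $G=SL_2$ we have $B=\R$. Put $\kappa=\<\la,\al^\vee\>\ne0$. To the right of $0$, the germ of a vector $f\in\mathcal C_{e^\la}$ is a combination of $1$ and $e^{-\kappa b}$. The Whittaker functional is $\ell(f)=f(0^+)+\kappa^{-1}f'(0^+)$.
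\end{ex}

\section{Admissible representations and their Langlands parameters}

We return to $\Gamma=\R$ or $\Z$.

\begin{de}
A representation is \emph{smooth} if each vector is fixed by some $e_{p,q}$. An irreducible smooth representation is \emph{admissible} if some element of $M$ acts by a nonzero operator of finite rank.
\end{de}

For $\Gamma=\Z$ we will see that all the $e_{p,q}$ have finite rank, which is the usual form of admissibility.

\begin{de}
A \emph{parameter} is a collection $\varphi=(J,p,q,\chi)$, where $J\subset I$, the vectors $p,q\in\Gamma^J$ satisfy $p+q\ge0$, and $\chi:Z_J\to\C^*$ is a character. Two parameters are \emph{conjugate} if they differ by a substitution $(p_j,q_j)\mapsto(p_j-\al_j(h),\,q_j+\al_j(h))$ with $h\in T$.
\end{de}

Let $L^\vee\subset G^\vee$ be the standard Levi subgroup attached to $J$, and put $\nu=p+q$. For $\Gamma=\R$, a conjugacy class is a triple $(J,\nu,\chi)$, and $\nu$ labels a coadjoint orbit of the compact form of $[L^\vee,L^\vee]$. For $\Gamma=\Z$, the vector $\nu$ is a highest weight of the Lie algebra of $[L^\vee,L^\vee]$, and $\chi$ is a point of $L^\vee/[L^\vee,L^\vee]$. In this case the classes with given $(J,\nu,\chi)$ form a torsor under the cokernel of $Y\to\Z^J$. This finite group is trivial when the center of $G$ is connected.

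We first attach to $\varphi$ a representation $\sigma$ of $M_J$. It acts on the functions $\xi$ on $T$ that satisfy $\xi(h+z)=\chi(z)\xi(h)$ for $z\in Z_J$ and are supported on finitely many cosets of $Z_J$. Put $(\sigma(t^{h'})\xi)(h)=\xi(h+h')$, and let the letters act by multiplication:
\begin{equation}\label{sigma}
\sigma(x_j(a))=\Theta(a-\al_j(h)-p_j),\qquad \sigma(y_j(b))=\Theta(b+\al_j(h)-q_j).
\end{equation}
Relations \eqref{r1} and \eqref{r2} are immediate. The braid relations hold because they preserve the $c_j$. Relation \eqref{r3} is clear for $\mu=0$, and for $\mu>0$ both sides vanish because $p_j+q_j\ge0$.

Let $\delta$ be the function equal to $\chi$ on $Z_J$ and zero elsewhere. Define a degenerate Whittaker function on $M$ by
$$\Phi_\varphi(g)=(\sigma(g_J)\delta)(0),\qquad\text{that is,}\qquad
\Phi_\varphi(yt^hx)=\psi_q(y)\,\delta(h)\,\psi_p(x),$$
where $\psi_p(u)=\prod_{j\in J}\Theta(c_j(u)-p_j)$. By \eqref{levi}, it transforms by the factor $\psi_q(y)\chi(z)\psi_p(x)$ under left multiplication by $yt^zx\in P_J^-$ and under right multiplication by $yt^zx\in P_J^+$, provided that $z\in Z_J$.

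Let $L(\varphi)$ be the span of the functions $g\mapsto\Phi_\varphi(gm)$, $m\in M^\circ$. It is a smooth representation under right translations. Extend $p$ and $q$ by zero outside $J$, put $e=e_{p,q}$, and let $v_\varphi(g)=\Phi_\varphi(ge)$.

\begin{prop}\label{construct}
Let $A=et^ze$ with $z$ dominant and $J(z)=J$.

(i) The representation $L(\varphi)$ is irreducible and admissible. Large powers of $A$ have rank one on it, and $Av_\varphi=\chi(z)v_\varphi$.

(ii) Let $\varphi'=(J,p',q',\chi')$, and suppose that $A^k\neq0$ on $L(\varphi')$ for some $k\ge k_0$. Then $\varphi'$ is conjugate to a parameter with $p'\le p$ and $q'\le q$.

(iii) $L(\varphi)\simeq L(\varphi')$ if and only if $\varphi$ and $\varphi'$ are conjugate.
\end{prop}

\begin{proof}
(i) Write $\Phi=\Phi_\varphi$. The operator $\sigma(e_J)$ is the projection onto $\C\delta$. So \eqref{key} gives $\Phi(gA^kg')=\Phi(ge)\chi(kz)\Phi(eg')$, that is,
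\begin{equation}\label{rankone}
A^kf=\chi(kz)f(e)\,v_\varphi,\qquad f\in L(\varphi),\ k\ge k_0 .
\end{equation}
Since $v_\varphi(e)=1$, this proves the statements about $A$. For $m\in M^\circ$ and large $k$, formula \eqref{contract} and the equivariance of $\Phi$ give
$$\Phi(et^{kz}m)=\chi(kz)\Phi(m),\qquad \Phi(gmt^{kz}e)=\chi(kz)\Phi(gm)\quad\text{for all }g.$$
The second identity shows that $v_\varphi$ generates $L(\varphi)$. If $f\in L(\varphi)$ and $f(g)\ne0$, the first shows that $f(et^{kz}g)\ne0$ for large $k$. By \eqref{rankone}, $A^{k_0}t^{kz}gf$ is then a nonzero multiple of $v_\varphi$.

(ii) By \eqref{key}, the idempotent $e_J$ acts nontrivially in the representation $\sigma'$ attached to $\varphi'$. By \eqref{sigma}, some $h$ satisfies $p'_j+\al_j(h)\le p_j$ and $q'_j-\al_j(h)\le q_j$ for all $j\in J$.

(iii) If the parameters are conjugate, then $\Phi_{\varphi'}(g)=\Phi_\varphi(t^{-h}gt^h)$, and left translation gives an isomorphism. Conversely, let $L(\varphi)\simeq L(\varphi')$, so that $A$ has a nonzero eigenvalue on $L(\varphi')$. Suppose that $j\in J'\setminus J$. By \eqref{key}, $\al_j(H(gA^kg'))\to\infty$ for fixed $g,g'$. So $\Phi_{\varphi'}(gA^kg')=0$ for large $k$, which excludes a nonzero eigenvalue. Thus $J'\subset J$, and $J'=J$ by symmetry. Applying (ii) in both directions shows that the levels are conjugate. Finally, the eigenvalues $\chi(z)$ in (i) determine $\chi$.
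\end{proof}

To see that there are no other representations we study powers in $M$. Write $g\sim g'$ if for every $k$ some power of $g$ lies in $Mg'^kM$, and the same holds with $g$ and $g'$ exchanged. For instance, $g\sim g^n$ and $uv\sim vu$. In any representation, equivalent elements have the same \emph{stable rank} $\lim_k\operatorname{rank}g^k$. In particular they are nilpotent simultaneously.

\begin{prop}\label{powers}
For $g\in M^\circ$ the limit $z(g)=\lim H(g^n)/n$ exists and is dominant, and $g$ is equivalent to a standard element of type $J(z(g))$. Changing $p_i,q_i$ for $i\notin J$ does not change the equivalence class of a standard element of type $J$.
\end{prop}

\begin{proof}
Put $h_n=H(g^n)$. Write $g^n=yt^{h_n}x$ and apply \eqref{super} to $g^{n+2}=(gy)\,t^{h_n}(xg)$. This gives $h_{n+2}-2h_{n+1}+h_n\in Q_+$. So for a dominant weight $\omega$ the increments of the sequence $\<\omega,h_n\>$ do not decrease.

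Let $\tilde g$ be a lift of $g$, and put $D_n=\<v_+^*,\tilde g^nv_+\>$ in the module with highest weight $\omega$. Then $\val D_n=-\<\omega,h_n\>$. The Cayley--Hamilton theorem gives a nontrivial recurrence $\sum_{k=0}^d\gamma_kD_{n+k}=0$. For each $n$, two of its nonzero terms have the same valuation. Hence the average of the increments over some subinterval of $[n,n+d]$ lies in a finite set independent of $n$. Since the increments are monotone, they are eventually constant.

Thus $h_{n+1}-h_n=z(g)\in T$ for $n\ge n_0$. Some $e_{p,q}$ fixes $g$ on both sides, so $\al(h_n)$ is bounded below by Lemma \ref{corner}. Therefore $z(g)$ is dominant.

Fix $n\ge\max(n_0,1)$, put $z=nz(g)$ and $J=J(z)$, and interchange the factors of $g^n$:
$$g'=x\,y\,t^{h_n}\in M^\circ,\qquad g'\sim g .$$
From $yt^{h_n}g'^kx=g^{n(k+1)}$ we get $H(g'^k)=kz$. So $g'=y't^zx'$, and the case $k=2$ gives $H(x'y')=0$. Hence $p=c(x')$ and $q=c(y')$ satisfy $p+q\ge0$.

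The elements $x^{(l)}=t^{-lz}x't^{lz}$, $l\ge0$, lie in $U^+_{\ge p}$, and the elements $y^{(l)}=t^{lz}y't^{-lz}$ lie in $U^-_{\ge q}$. These two monoids commute, so
$$g'^k=y^{(0)}\cdots y^{(k-1)}\;t^{kz}\;x^{(k-1)}\cdots x^{(0)}.$$
By Lemma \ref{absorb}(i), for large $l$ we may replace $y^{(l)}$ by $y'_J$ in this product. By Lemma \ref{absorb}(ii) for $M_J$, large powers of $y'_J$ equal $y(q)_J$. The same holds on the right. Thus for all large $k$
\begin{equation}\label{stable}
g'^k=u_-t^{kz}u_+,\qquad u_\pm\in U^\pm_\circ,\quad u_-\,y(q)_J=u_-,\quad x(p)_J\,u_+=u_+,
\end{equation}
with $u_\pm$ independent of $k$.

Let $A=e_{p,q}t^ze_{p,q}$. Then $y(q)g'^kx(p)=A^k$. Conversely, \eqref{contract} and \eqref{stable} give, for large $l$ and $k>2l$,
$$u_-t^{kz}u_+=u_-t^{lz}A^{k-2l}t^{lz}u_+ .$$
Hence $g\sim A$. The last computation also applies to $u_-=y(q')$ and $u_+=x(p')$ when $p',q'$ agree with $p,q$ on $J$. This proves the second statement.
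\end{proof}

\begin{prop}\label{jacquet}
If $\Gamma=\Z$ and $V$ is irreducible and smooth, then $\dim eV<\infty$ for every $e=e_{p,q}$.
\end{prop}

\begin{proof}
We use induction on $|I|$. The space $V$ has countable dimension, so $Z_I$ acts by scalars. This settles the case $I=\emptyset$. Let $0\ne v\in eV$. The sets $\Sigma^+=U^+_{\ge-q}x(p)$ and $\Sigma^-=y(q)U^-_{\ge-p}$ are finite, and $Me\subset U^-T\Sigma^+$.

For a maximal proper subset $J\subset I$, let $V_J$ be the quotient of $V$ by the span of the vectors $(b-b_J)v'$, with $b\in P_J^-$ and $v'\in V$. It is a smooth representation of $M_J$, generated by the image of $\Sigma^+v$. Suppose that some $V_J$ is nonzero. It has an irreducible quotient $S$; let $\theta:V\to S$ be the projection. The map $v'\mapsto(\theta(xv'))_{x\in\Sigma^+}$ is injective on $eV$, since $\theta(Mv')=0$ for $v'$ in its kernel. Choose an idempotent $e'=e_{p',q'}$ such that $e'xe=xe$ for all $x\in\Sigma^+$. The components of the map lie in $e'_JS$, which is finite-dimensional by induction.

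Now suppose that all the $V_J$ vanish. Choose $d>0$ and $z_i\in Y$ with $\al_j(z_i)=d\,\delta_{ij}$. Let $J=I\setminus\{i\}$ and $b\in P_J^-$. By \eqref{contract}, $e't^{kz_i}(b-b_J)=0$ for any $e'=e_{p',q'}$ and large $k$. So each vector of $V$ is killed by $e't^{kz_i}$ for large $k$.

By Lemma \ref{corner}, $eV$ is spanned by the vectors $ey\,t^{\sum k_iz_i}v'$. Here $y\in\Sigma^-$, $k_i\ge0$, and $v'$ runs through a finite set of vectors of the form $t^{h}xv$. Choose $e'$ fixing all these $v'$ and satisfying $eye'=ey$ for $y\in\Sigma^-$. By \eqref{hecke} the spanning vectors equal $ey\prod_i(e't^{k_iz_i}e')v'$. They vanish as soon as one of the $k_i$ is large.
\end{proof}

\begin{te}\label{LLC}
Let $G$ be any reductive group, and let $\Gamma$ be $\R$ or $\Z$. The map $\varphi\mapsto L(\varphi)$ is a bijection from the conjugacy classes of parameters onto the isomorphism classes of irreducible admissible representations of $G(\Gamma)$. For $\Gamma=\Z$ these are all the irreducible smooth representations.
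\end{te}

\begin{proof}
By Propositions \ref{construct} and \ref{jacquet} it remains to prove surjectivity. Let $V$ be irreducible and admissible, and let $r$ be the least nonzero rank of an element of $M$ on $V$. Call an element of $M^\circ$ \emph{extremal} if its stable rank is $r$.

\emph{Step 1: choice of a standard element.} By smoothness some $g\in M^\circ$ has rank $r$. By irreducibility $gmg\ne0$ on $V$ for some $m$. Then $gm$ maps $gV$ onto itself, so $gm$ is extremal. By Proposition \ref{powers} there are extremal standard elements.

Choose one, $A=et^ze$ with $e=e_{p,q}$, whose type $J$ has the least cardinality. If $\Gamma=\Z$, require in addition that $\sum_{j\in J}(p_j+q_j)$ be minimal for this $J$. We may assume that $p$ and $q$ vanish outside $J$. For large $k$ we have $V=V_0\oplus\ker A^k$, where $V_0=A^kV$ has dimension $r$. Let $\mathrm{pr}$ be the projection onto $V_0$. An element of $A^kMA^k$ that is nonzero on $V$ has rank $r$, hence is bijective on $V_0$ and is extremal.

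\emph{Step 2: vanishing.} Put $\varphi_1=(J,p,q,1)$. We claim that
$$\mathrm{pr}(mV_0)=0\qquad\text{if } m\in eMe \text{ and } \Phi_{\varphi_1}(m)=0.$$
Suppose not. Then $s=A^kmA^k$ is extremal for all large $k$. Repeated use of \eqref{key} gives $(s^n)_J=m_J^n\,t^{2knz}$. So $z(s)=z_0+2kz$, with $z_0$ independent of $k$. Fix $k$ so large that $J(z(s))\subset J$. Let $A'\sim s$ be a standard element given by Proposition \ref{powers}. It is extremal, so its type is $J$ by minimality. Let $(p',q')$ be its level, and put $\varphi'=(J,p',q',1)$.

The element $A'$ is not nilpotent on $L(\varphi')$. Therefore $s$ and $A^k$ are nonzero on $L(\varphi')$. By Proposition \ref{construct}(ii), after conjugating $A'$ we have $p'\le p$ and $q'\le q$. On the other hand $s$ acts by zero on $L(\varphi_1)$. This follows from \eqref{key}, since $\sigma(m_J)=\Phi_{\varphi_1}(m)\,\sigma(e_J)=0$ for the representation $\sigma$ attached to $\varphi_1$. Hence $(p',q')\ne(p,q)$. For $\Gamma=\Z$ this contradicts the choice of $A$.

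For $\Gamma=\R$, conjugate $A'$ again so that $p'=p$ and $q'\le q$, with $q'_j<q_j$ for some $j\in J$. As before, take $p'$ and $q'$ to vanish outside $J$. Choose $h$ with $\al_j(h)=q_j-q'_j$ and $\al_i(h)=0$ for $i\ne j$. The idempotents $e'=e_{p,q'}$ and $e''=t^he't^{-h}$ both absorb $e$. So the element
$$D=et^{h+2kz}e=A^k(et^he)A^k$$
satisfies $e''De'=t^h\cdot e't^{2kz}e'$. By \eqref{hecke}, $e't^{2kz}e'$ divides a power of $A'$, so it is nonzero on $V$. Thus $D$ is nonzero on $V$, and hence extremal. But $D$ is standard of type $J\setminus\{j\}$. This contradiction proves the claim.

\emph{Step 3: the matrix element.} The operators $et^he$, for dominant $h\in Z_J$, commute with each other and with $A$. Each divides a power of $A$, so they are invertible on $V_0$. Let $v\in V_0$ be a common eigenvector. Its eigenvalues extend uniquely to a character $\chi$ of $Z_J$. Put $\varphi=(J,p,q,\chi)$.

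Let $m=yt^hx\in eMe$. If $\Phi_{\varphi_1}(m)\ne0$, then $h\in Z_J$, and $e$ absorbs $y_J$ and $x_J$. By \eqref{contract}, for large $k$,
$$A^kmA^k=e\,y_J\,t^{h+2kz}x_J\,e=et^{h+2kz}e .$$
Hence $\mathrm{pr}(mv)=\chi(h)v$. Together with Step 2, this gives $\mathrm{pr}(mv)=\Phi_\varphi(m)v$ for all $m\in eMe$.

Take a functional $\theta$ with $\theta=\theta\circ\mathrm{pr}$ and $\theta(v)=1$. Then for all $g\in M$
$$\theta(gv)=\Phi_\varphi(ege)=(gv_\varphi)(e).$$
So the irreducible representations $V$ and $L(\varphi)$ have a common nonzero matrix element. Both are isomorphic to the span of its right translates.
\end{proof}

\begin{rem}
For $\Gamma=\R$ admissibility cannot be omitted. Let $G=SL_2$ and $p=q=0$. Formulas \eqref{sigma} define an action on the compactly supported step functions on $T\simeq\R$, taken modulo the finitely supported ones. This representation is smooth and irreducible, but every element has rank $0$ or $\infty$.
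\end{rem}

\section{From principal series to all irreducible representations}

We can now describe the Whittaker matrix elements of every irreducible admissible representation. For $\Gamma=\R$ each parameter is conjugate to one with $q=0$.

\begin{te}\label{models}
(i) For $\Gamma=\R$ or $\Z$, the space of Whittaker functionals on an irreducible admissible representation has dimension at most one.

(ii) Let $\Gamma=\R$ and $\varphi=(J,p,0,\chi)$. Then $L(\varphi)$ has a nonzero Whittaker functional if and only if $\chi$ is nontrivial on $\R\al_i^\vee$ for every $i\notin J$ with $\al_i^\vee\in Z_J$. It can be normalized so that
$$\ell(t^hv_\varphi)=\begin{cases}\chi(h),& h\in Z_J\text{ dominant},\\ 0,&\text{otherwise.}\end{cases}$$
\end{te}

\begin{proof}
(i) By Theorem \ref{LLC} we may take the representation to be $L(\varphi)$. Let $M$ act on $\Phi=\Phi_\varphi$ by right translations. The monoid $U^+$ acts on it by scalars, so $L(\varphi)$ is spanned by the functions $yt^h\Phi$ with $y\in U^-_\circ$. Let $\ell$ be a Whittaker functional. Since $y=y\,y(q')$ for large $q'$, we have
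$$\ell(yt^h\Phi)=\psi(y)f(h),\qquad f(h):=\ell(y(0)t^h\Phi).$$
Clearly $f(h+z)=\chi(z)f(h)$ for $z\in Z_J$. For $j\in J$ we have $y_j(a)\Phi=\Theta(a-q_j)\Phi$. Therefore
$$\Theta(a+\al_j(h))f(h)=\Theta(a-q_j)f(h)\qquad\text{for all }a .$$
So $f$ is supported where $\al_j(h)=-q_j$ for all $j\in J$. This set is empty or a single coset of $Z_J$. Thus one value of $f$ determines $\ell$.

(ii) Suppose that $i\notin J$, that $\al_i^\vee\in Z_J$, and that $\chi$ is trivial on $\R\al_i^\vee$. The letters of index $i$ commute with those of indices in $J$. So \eqref{levi} for $J\cup\{i\}$ shows that $x'_J=x_J$ in \eqref{move}, and therefore $y_i(a)\Phi=\Phi$ for all $a$. Hence $f(h)=\Theta(a+\al_i(h))f(h)$ for all $a$, and $\ell=0$.

Otherwise we apply Lemma \ref{germ}. The restrictions of the functions in $L(\varphi)$ to $U^-TB$ lie in $\mathcal E$. Indeed, (a) and (b) hold by construction. For (c), choose an adapted polyhedron on which the Gauss components of $bm$ are affine in $b$ and the Heaviside factors are constant. After shrinking it, $H(bm)$ lies in $Z_J$ either everywhere or nowhere on it. In both cases $\Phi(bm)$ is a multiple of a character.

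Thus $\ell_0$ is a Whittaker functional on $L(\varphi)$. If $c(b)\ge p$, then $v_\varphi(b)=\Phi(y(0)\,b\,x(p))=1$, so $\ell_0(v_\varphi)=1$. Since $v_\varphi=y(0)\Phi$, this means that $f=\delta$. Finally, $t^hv_\varphi=y(\al(h))t^h\Phi$, so $\ell_0(t^hv_\varphi)=\Theta(h)\delta(h)$.
\end{proof}

For $\Gamma=\Z$ we have not determined when the functional exists.

Write $L(\chi)$, $v_\chi$ and $\ell^\chi$ for the representation, the vector and the normalized functional attached to $J=\emptyset$.

\begin{cor}
Let $\Gamma=\R$ and $\la\in X\otimes\C$. The irreducible subquotients of $\mathcal W_\la$ that are not killed by $e_0$ are exactly the $L(e^{w\la})$, $w\in W$. For regular $\la$ they are pairwise non-isomorphic, and
$$\Psi_\la(h)=\sum_{w\in W}C(w\la)\;\ell^{e^{w\la}}\bigl(t^hv_{e^{w\la}}\bigr).$$
\end{cor}

\begin{proof}
By Lemma \ref{corner}, $e_0Me_0$ consists of the elements $e_0t^he_0$ with $h$ dominant. They act on $v_\chi$ by the scalars $\chi(h)$, so $e_0L(\chi)=\C v_\chi$. As for any idempotent, $S\mapsto e_0S$ is a bijection from the classes of irreducible subquotients of $\mathcal W_\la$ with $e_0S\neq0$ onto the classes of irreducible subquotients of $e_0\mathcal W_\la$, and $e_0S$ determines $S$. By Theorem \ref{whole}(iii) the latter subquotients are the characters $e^{w\la}$. The remaining statements follow from Proposition \ref{construct}(iii) and Theorem \ref{models}(ii).
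\end{proof}

Thus the equivariant volume of the dual flag manifold is the Whittaker function of the packet $\{L(e^{w\la})\}_{w\in W}$. For regular $\la$, each irreducible member of the packet contributes one fixed point term of the localization formula.

\end{document}
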